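\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[english]{babel}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\journal{}

\begin{document}

\begin{frontmatter}

\title{PageRank Optimization by Budgeted Edge Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PageRank of a node can be maximized in polynomial time if any number of edges from a given set may be switched on or off. We study how well the optimum can be approximated when at most $k$ edges may be changed. For Link Building, where the new edges point to the target node, we show that there is no polynomial time approximation scheme for any fixed damping constant $c$, unless P $=$ NP. This answers a question of Olsen, Viglas and Zvedeniouk. Our main result is that, under the Unique Games Conjecture, the best approximation ratio is $c^{1-o(1)}$ as $c\to0$, which matches the ratio $\Theta(c)$ of their greedy algorithm. The loss disappears if $O(\log(1/c))$ times more links are allowed, but not with $o(\log^{1/6}(1/c))$ times more. Finally, if the controllable edges are arbitrary, both the maximum and the minimum PageRank in an $n$-node graph are NP-hard to approximate within $n^{1-\eps}$, for every fixed $c$ and uniform personalization. This exponent is optimal. The same holds for mutually exclusive pairs of edges, which answers a question of Cs\'aji, Jungers and Blondel.
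\end{abstract}

\end{frontmatter}

\section{Introduction}
{\em PageRank} \cite{Brin1998} scores the nodes of a directed graph by the long-run frequency with which a {\em random surfer} visits them. The surfer follows links, except that in each step, with a probability $c$ called the {\em damping constant}, it restarts from a random node. These scores are used to order web pages and to classify the nodes of networks, so one would like to know how far the score of a given node can be moved by changing a few edges.

The question arises in two ways. A web-master who can afford $k$ new links wants to place them well \cite{Olsen2010}. Someone who relies on the scores wants to bound the effect of {\em fragile links}, whose presence is uncertain \cite{Ishii2009} or is decided by an attacker. Robustness certificates for PageRank-based classifiers, for example, optimize over all graphs within a global budget of edge changes \cite{BG2019}.

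Without a budget, the problem is well understood. Optimal outgoing links were described for one node in \cite{AL2006} and for a set of nodes in \cite{KNV2008}. Cs\'aji, Jungers and Blondel \cite{CJB2014} gave a polynomial time algorithm for an arbitrary set of fragile links, by a reduction to a Markov decision process. Fercoq {\em et al}.\ \cite{Fercoq2013} also allow limits on the number of links of each separate page. Constraints that couple different pages are harder. Mutually exclusive pairs of links make the problem NP-hard \cite{CJB2014}, by a reduction in which $c$ shrinks with the size of the instance. That paper asks whether hardness persists when the damping constant and the personalization vector are fixed, and it conjectures that a budget also makes the problem NP-hard.

The most studied budgeted case is {\em Link Building}, in which we add $k$ {\em backlinks}, that is, edges pointing to the target node. Olsen \cite{Olsen2010} proved that it is NP-hard and W[1]-hard, and that it has no fully polynomial approximation scheme unless P $=$ NP. Olsen, Viglas and Zvedeniouk \cite{OVZ2012} gave a greedy algorithm with approximation ratio $(1-1/e)\,c\,(2-c)$, and left open whether there is a polynomial time approximation scheme (PTAS). For arbitrary fragile links, the hardness results in \cite{BG2019} are inherited from Link Building, and constrained instances are treated by relaxations \cite{BG2019} or integer programming \cite{Yang2024}. Gupta {\em et al}.\ \cite{Gupta2026} recently excluded constant factors for a different objective, the distance from a prescribed vector of scores. To our knowledge, a PTAS had not been ruled out for the PageRank of a node under a budget, even with arbitrary fragile links.

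In this paper we determine the approximability of both problems, up to lower order terms in the exponent. We show that Link Building has {\em no PTAS} for any fixed $c$, and that its best ratio is $c^{1-o(1)}$ as $c\to0$. The loss of a factor $c$ is therefore a property of the problem and not of the greedy method. This second result assumes the Unique Games Conjecture, of which a proof was recently announced \cite{OpenAI2026}; our other results do not use it. We then show that about $k\ln(1/c)$ greedily chosen backlinks nearly match the best $k$ backlinks, while some power of $\log(1/c)$ is a necessary overhead. For {\em arbitrary} fragile links, we prove that the maximum and the minimum PageRank are NP-hard to approximate within $n^{1-\eps}$, where $n$ is the number of nodes, although every configuration is within $n/c$ of the optimum. This holds for every fixed $c$, for insertions, for deletions and for exclusive pairs.

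\section{Definitions and Preliminaries}
This section fixes the notation, states the two budgeted problems and collects the known results on which our reductions rest.

\subsection{PageRank}
Let $\mathcal{G}=(\mathcal{V},\mathcal{E})$ be a digraph with $n$ nodes, each having an outgoing edge. Let $c\in(0,1)$ be rational, put $\alpha\triangleq1-c$, and let $z>0$ be a probability vector on $\mathcal{V}$, the {\em personalization vector}. In each step, the surfer follows a uniformly chosen outgoing link with probability $\alpha$, and {\em zaps} to a node drawn from $z$ with probability $c$. The PageRank vector $\pi$ is the stationary distribution of this chain. In all of our hardness results $c$ is a constant, $z$ is uniform, and the graph has no loops, parallel edges or dangling nodes.

Fix a target node $v$. Let $h(i)$ be the probability that the surfer started at $i$ visits $v$ before its first zap, with $h(v)=1$. The {\em reach} and the {\em escape probability} of $v$ are
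\begin{equation}
R\triangleq\sum_{i\in\mathcal{V}}z(i)\,h(i),\hspace{12mm}
q\triangleq1-\frac{\alpha}{deg(v)}\sum_{(v,j)\in\mathcal{E}}h(j).
\end{equation}
Thus, $q$ is the probability that the surfer started at $v$ zaps before it returns to $v$ along links. The zaps cut the trajectory into independent runs of mean length $1/c$. A run meets $v$ with probability $R$, and then visits it $1/q$ times on average. This gives the formula of Avrachenkov and Litvak \cite{AL2006},
\begin{equation}
\label{formula}
\pi(v)=\frac{c\,R}{q}.
\end{equation}
Note that $c\le q\le1$ and $c\,z(v)\le\pi(v)\le1$.

\subsection{PageRank Optimization with a Budget}
\label{problems}
For $S\subseteq\mathcal{V}\setminus\{v\}$, we write $R(S)$, $q(S)$ and $\pi_S(v)$ for the above quantities after the edges $(i,v)$, $i\in S$, have been added. Adding an existing edge has no effect.

\begin{center}
\footnotesize
\begin{tabular}{|l p{10.6cm}|} \hline
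\multicolumn{2}{|l|}{\textsc{The Link Building Problem}\rule[4mm]{0pt}{0pt}}\\
\rule[4mm]{0pt}{0pt}{\em Instance:} & A digraph $\mathcal{G}=(\mathcal{V},\mathcal{E})$, a target $v\in\mathcal{V}$ and a budget $k\ge1$.\\
{\em Task:} & Find a set $S\subseteq\mathcal{V}\setminus\{v\}$ with $|S|\le k$ that maximizes $\pi_S(v)$.\\[1.5mm] \hline
\end{tabular}
\end{center}

We denote the optimum by $\pi^*_k$. An algorithm has {\em ratio} $\rho$ if it always achieves at least $\rho\,\pi_k^*$. A new backlink at a node of out-degree $d$ can be described as follows: whenever the surfer follows a link out of that node, it is {\em diverted} to $v$ with probability $1/(d+1)$, and otherwise it behaves as before. Each $h(i)$ is a nondecreasing and submodular function of $S$ \cite[Lemmas 1 and 2]{OVZ2012}, hence so are $R$ and $-q$. In particular, requiring $|S|=k$, as is done in \cite{OVZ2012}, gives the same problem.

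In the general problem, a set $\mathcal{F}\subseteq\mathcal{E}$ of links is fragile and the other links are {\em fixed}. A {\em configuration} specifies which fragile links are present.

\begin{center}
\footnotesize
\begin{tabular}{|l p{10.6cm}|} \hline
\multicolumn{2}{|l|}{\textsc{The Constrained Max-PageRank and Min-PageRank Problems}\rule[4mm]{0pt}{0pt}}\\
\rule[4mm]{0pt}{0pt}{\em Instance:} & A digraph, a target $v$, fragile links $\mathcal{F}$ and one of these constraints:\\
& ({\em insertion}) at most $k$ fragile links are present;\\
& ({\em deletion}) at most $k$ fragile links are absent;\\
& ({\em exclusion}) of each pair in a given list, at most one link is present.\\
{\em Task:} & Maximize, or minimize, $\pi(v)$ over the admissible configurations.\\[1.5mm] \hline
\end{tabular}
\end{center}

\subsection{Gap Problems}
\label{gaps}
A {\em label cover} instance consists of a biregular bipartite graph with sides $U$ and $W$, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\psi_e:\Sigma_U\to\Sigma_W$ for each edge $e$. A labeling $\lambda$ satisfies $e=(u,w)$ if $\lambda(w)=\psi_e(\lambda(u))$. The {\em value} is the largest fraction of edges that one labeling satisfies. The instance is a {\em unique game} if both alphabets are $\{1,\dots,L\}$ and all maps are bijections. We will reduce from three problems.
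\begin{enumerate}
\item[(IS)] {\em Independent Set} \cite{CC2006}: There is a $\gamma_0\in(0,1)$ for which, given a cubic graph on $N$ vertices and an integer $k\le N$, it is NP-hard to distinguish independence number at least $k$ from at most $k-\gamma_0N$.
\item[(LC)] {\em Label Cover} \cite{ALMSS1998,Raz1998,Feige1998}: For every $s>0$ there are alphabets for which it is NP-hard to distinguish value $1$ from value at most $s$, on simple graphs.
\item[(UG)] {\em Unique Games Conjecture} \cite{Khot2002,KR2008}: For every $s\in(0,1/2)$ there is an $L$ for which it is NP-hard to distinguish unique games of value at least $1-s$ from those of value at most $s$.
\end{enumerate}
In (LC) we may assume that $|U|=|W|$. Indeed, take $|W|$ copies of each vertex of $U$ and $|U|$ copies of each vertex of $W$, and join all copies of adjacent vertices. Choosing a random copy of each vertex shows that the value is unchanged.

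We also need one analytic fact. Give a finite set $\Omega$ the uniform measure, and let $f=\sum_I f_I$ be the orthogonal (Efron--Stein) decomposition of $f:\Omega^L\to[0,1]$. The {\em low-degree influence} $\Inf_i^{\le d}(f)$ is the sum of $\Exp[f_I^2]$ over the sets $I\ni i$ with $|I|\le d$. It is convex in $f$, it is at most $1$, and its sum over $i$ is at most $d$.

\begin{lemma}[Dinur, Mossel and Regev \cite{DMR2009}]
\label{dmr}
Let $T$ be a symmetric stochastic matrix on $\Omega$ whose second largest absolute eigenvalue is $\varrho<1$. For every $\mu>0$ there are $d\ge1$ and $\theta>0$ such that, for all $L$, if $f,g:\Omega^L\to[0,1]$ have means at least $\mu$ and $\Inf_i^{\le d}(f)<\theta$ for all $i$, then
\begin{equation}
\Exp\big[f\cdot T^{\otimes L}g\big]\,\ge\,\tfrac12\,\mu^{2/(1-\varrho)}.
\end{equation}
\end{lemma}

In \cite[Theorem 3.1]{DMR2009}, the lower bound is the probability that two $\varrho$-correlated standard normal variables fall into opposite tails of measures $\Exp f$ and $\Exp g$, minus an arbitrarily small error. This probability is at least $(\Exp f\cdot\Exp g)^{1/(1-\varrho)}$ by reverse hypercontractivity \cite{Borell1982,MORSS2006}, which gives the stated form.

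\section{Link Building as an Escape Problem}
By (\ref{formula}), backlinks help in two ways: they raise the reach and they lower the escape probability. The algorithm of \cite{OVZ2012} approximates the reach within $1-1/e$ and ignores the escape probability, which can be as small as $\Theta(c)$. We will build graphs in which the reach is almost constant, so that only the escape probability matters. A simple reduction will exclude a PTAS. A refined one will show that escape probabilities of order $c^{1-o(1)}$ and $c^{o(1)}$ cannot be told apart.

\subsection{Sites and Routers}
\label{diagrams}
In Link Building the graph is unweighted and every node may receive a backlink. We first show how to simulate weights and forbidden nodes.

A {\em diagram} consists of the target $v$, a set of {\em sites} and a set of {\em routers}. The target and each site have one outgoing link, which leads to a router. Each router has a probability distribution on the sites and routers, and all these probabilities are multiples of some $1/M_0$. A router that always moves to itself is a {\em trap}.

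Given a bound $\ell\ge1$ and a tolerance $\tau\in(0,1)$, we {\em realize} the diagram as a graph. Let $M$ be the least multiple of $M_0$ with $M\ge\ell/(c\tau)$. Each router gets links to $M$ private {\em relay} nodes. Each relay has one outgoing link, and a destination of probability $p$ is served by $pM$ relays. A move from a router thus takes two steps. Finally, we add {\em source} nodes, each with a single link to $v$, until they form at least a $1-\tau$ fraction of all nodes. For constant $c$ and $\tau$, the size of the graph is polynomial in $\ell$, $M_0$ and the size of the diagram.

\begin{lemma}
\label{realize}
Let $S$ be a set of at most $\ell$ nodes other than $v$, and let $S_0$ be the set of sites in $S$. Then $|R(S)-\alpha|\le\tau$ and $q(S)\ge q(S_0)-\tau$.
\end{lemma}

\begin{proof}
Every source $i$ has $h(i)=\alpha$, which gives the first claim. For the second, start the surfers for $S$ and $S_0$ at $v$ and run them together until they zap or return. They separate only if the first one is diverted at a router or a relay. During one move from a router, each node of $S\setminus S_0$ causes this with probability at most $1/M$. The expected number of visits to routers before the first zap is at most $1/c$. Hence the surfers separate with probability at most $\ell/(cM)\le\tau$.
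\end{proof}

\subsection{Simple Reduction}
\label{simple}
Fix $c$. Like Olsen \cite{Olsen2010}, we use the fact that backlinks at adjacent nodes compete for the same surfers. We will show that this competition costs a constant fraction of the PageRank.

Let $(H,k)$ be an instance of (IS) and put $\eta\triangleq1/\lceil12/\gamma_0\rceil$. The sites are the $N$ vertices of $H$. The target links to a router that moves to a uniformly random site. Site $i$ links to a router that moves to each of the three neighbors of $i$ with probability $\eta/3$, and to a trap otherwise. Let
\begin{equation}
\kappa\triangleq\eta\,\alpha^3,\hspace{12mm}\beta\triangleq\alpha^4\kappa\,\gamma_0/12.
\end{equation}

Consider a set $S$ of exactly $k$ sites, spanning $e(S)$ edges of $H$. Run the surfer from $v$ in the realized graph without backlinks, and toss a fair coin at each visit to a site. Number these visits $j=0,1,\dots$ and let $A_j$ be the event that the surfer leaves visit $j$ along a link before its first zap, the visited site is in $S$, and the coin shows heads. Reading heads as a diversion, we get $1-q(S)=\Prob(\bigcup_jA_j)$.

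The surfer leaves visit $j$ along a link before zapping with probability $\alpha^4\kappa^j$. Given this, the visited sites form a stationary random walk on $H$. Therefore,
\begin{equation}
\sigma\triangleq\sum_{j\ge0}\Prob(A_j)=\frac{\alpha^4k}{2N(1-\kappa)}<1,\hspace{10mm}
\Prob(A_0\cap A_1)=\frac{\alpha^4\kappa\,e(S)}{6N},
\end{equation}
and $\Prob(A_i\cap A_j)\le\alpha^4\kappa^j/4$ for $i<j$. Put $q_0\triangleq1-\sigma+\beta$. This number lies in $(0,2]$ and does not depend on $S$.

If $S$ is independent, consecutive events are disjoint. Bonferroni's inequality and $\kappa\le\gamma_0/12$ then give
\begin{equation}
q(S)\le1-\sigma+\frac{\alpha^4}{4}\sum_{j\ge2}(j-1)\kappa^j\le1-\sigma+\alpha^4\kappa^2\le q_0.
\end{equation}
Suppose instead that the independence number is at most $k-\gamma_0N$. Then $e(S)\ge\gamma_0N$, because removing one end of each spanned edge leaves an independent set. Hence $q(S)\ge1-\sigma+\Prob(A_0\cap A_1)\ge q_0+\beta$. By monotonicity, the same bound holds for smaller sets of sites.

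Realize the diagram with $\ell=k$ and $\tau<\beta$. By (\ref{formula}) and Lemma \ref{realize}, we have $\pi_k^*\ge c(\alpha-\tau)/q_0$ in the first case and $\pi^*_k\le c(\alpha+\tau)/(q_0+\beta-\tau)$ in the second. The second bound divided by the first is at most
\begin{equation}
\frac{\alpha+\tau}{\alpha-\tau}\cdot\frac{2}{2+\beta-\tau},
\end{equation}
which is a constant below one if $\tau$ is small enough in terms of $c$. Since $\pi_S(v)$ can be computed exactly in polynomial time, we have proved

\begin{theorem}
\label{noptas}
For every fixed $c\in(0,1)$ there is a $\rho<1$ such that it is NP-hard to approximate \textsc{Link Building} with ratio $\rho$. In particular, the problem has no PTAS unless P $=$ NP.
\end{theorem}

\subsection{Cyclic Labelings}
\label{cyclic}
To enlarge the gap, we replace the walk on $H$ by a chain that may hide a counter modulo $r$. If the counter exists, a small set of states intercepts almost every walk of $r$ steps. If it does not, large sets of states communicate. The alphabet below is taken from the dictatorship tests of Lee \cite{Lee2017}, see also Svensson \cite{Svensson2013}, and the decoding argument is the standard one of \cite{KKMO2007}.

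A {\em block chain} is a finite set $X$, partitioned into blocks of equal size, with a doubly stochastic matrix $Q$ on $X$ whose entries have a common denominator given in unary. We write $(x,y)$ for a random pair in which $x$ is uniform and $y$ is drawn from $Q(x,\cdot)$. Let $\Omega\triangleq\mathbb{Z}_r\cup\{*\}$.

\begin{lemma}
\label{chain}
Assume {\em(UG)}. Fix an integer $r\ge2$ and $\gamma,\zeta\in(0,1)$, and put $\delta\triangleq(\gamma/8)(\gamma^2/2)^{2r+2}$. There is a polynomial time reduction from an NP-hard problem to block chains under which yes-instances satisfy {\em(Y)} and no-instances satisfy {\em(N)}:
\begin{enumerate}
\item[\em(Y)] There is a map $\varphi:X\to\Omega$, taking all values equally often, such that with probability at least $1-\zeta$ we have $\varphi(x)=*$ or $\varphi(y)=*$ or $\varphi(y)=\varphi(x)+1$.
\item[\em(N)] If $A,B\subseteq X$, and at least a $\gamma$ fraction of the blocks meet both $A$ and $B$ with density at least $\gamma$, then $\Prob(x\in A,\,y\in B)\ge\delta$.
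\end{enumerate}
\end{lemma}

\begin{proof}
Define a matrix $T$ on $\Omega$ by $T(a,a)=r/(r+1)$ and
\[
T(a,*)=T(*,a)=T(*,*)=1/(r+1)
\]
for $a\in\mathbb{Z}_r$, all other entries being zero. It is symmetric and stochastic. Its eigenvalues are $1$, $0$ and $r/(r+1)$, the last with multiplicity $r-1$. Take $d$ and $\theta$ from Lemma \ref{dmr} for $\mu=\gamma^2/2$, so that the bound of that lemma equals $4\delta/\gamma$. Take a unique game from (UG) with $s<\min\{\zeta/2,\ \gamma\theta^2/(16d)\}$.

For $\omega\in\Omega^L$, let $\omega^+$ be obtained by adding $1$ to each coordinate other than $*$. For an edge $e$, let $\omega^e$ be given by $(\omega^e)_{\psi_e(i)}=\omega_i$. These two operations commute and preserve the uniform measure. Let $X\triangleq W\times\Omega^L$, with blocks $\{w\}\times\Omega^L$. Choose a uniform $u\in U$, two independent uniform edges $e=(u,w)$ and $e'=(u,w')$, a uniform $\omega$, and $\xi$ from $T^{\otimes L}(\omega,\cdot)$. Set
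\begin{equation}
x=(w,\omega^e),\hspace{12mm}y=(w',(\xi^+)^{e'}).
\end{equation}
Both points are uniform, so the law $Q$ of $y$ given $x$ is doubly stochastic. The product of the two degrees of the game and $(r+1)^L$ is a common denominator.

If $\lambda$ satisfies a $1-s$ fraction of the edges, put $\varphi(w,\omega)\triangleq\omega_{\lambda(w)}$. With probability at least $1-\zeta$ both $e$ and $e'$ are satisfied, and then $\varphi(x)=\omega_{\lambda(u)}$ and $\varphi(y)=(\xi^+)_{\lambda(u)}$. As $T$ never moves between distinct elements of $\mathbb{Z}_r$, this gives (Y).

Now suppose that $A$ and $B$ violate (N). Let $f_w(\omega)$ and $g_w(\omega)$ be the indicators of $(w,\omega)\in A$ and $(w,\omega^+)\in B$. Let $f_u(\omega)$ and $g_u(\omega)$ be the averages of $f_w(\omega^e)$ and $g_w(\omega^e)$ over the edges $e=(u,w)$ at $u$. Then
\begin{equation}
\label{average}
\Exp_u\,\Exp\big[f_u\cdot T^{\otimes L}g_u\big]=\Prob(x\in A,\,y\in B)<\delta.
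\end{equation}
At least a $\gamma/2$ fraction of the vertices $u$ send at least a $\gamma/2$ fraction of their edges to blocks where both sets have density at least $\gamma$. For these vertices, $f_u$ and $g_u$ have means at least $\mu$. By (\ref{average}), the inner expectation reaches $4\delta/\gamma$ for less than a $\gamma/4$ fraction of $U$. Thus, by Lemma \ref{dmr}, at least a $\gamma/4$ fraction of the vertices $u$ have a coordinate $i$ with $\Inf_i^{\le d}(f_u)\ge\theta$. We give such a vertex the label $i$.

By convexity, at least a $\theta/2$ fraction of its edges $e=(u,w)$ satisfy $\Inf^{\le d}_{\psi_e(i)}(f_w)\ge\theta/2$. Each $f_w$ has at most $2d/\theta$ coordinates of low-degree influence at least $\theta/2$, and we label $w$ by a random one of them. The remaining vertices are labeled arbitrarily. In expectation, at least a $(\gamma/4)(\theta/2)(\theta/2d)>s$ fraction of the edges is satisfied. Hence games of value at most $s$ satisfy (N).
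\end{proof}

\subsection{Refined Reduction}
\label{refined}
The surfer will now pass through many layers, each a copy of $X$. Two obstacles have to be removed. First, a backlink diverts only half of the surfers that pass it, so we make the surfer circle at each site about $D$ times. Second, the budget suffices to cover whole layers, so we let the surfer skip each layer with probability $1/m$. These rare skips play the role of the long edges in the length-bounded cut instances of Lee \cite{Lee2017}. Both $D$ and $m$ will be small powers of $1/c$, so the surfer rarely zaps before it has crossed the layers.

\subsubsection{Constructing the Diagram}
Fix $c$ and an integer $K\ge1$, the factor by which the budget may be exceeded. Put
\begin{equation}
\label{parameters}
r\triangleq\big\lfloor(\log_2(1/c))^{1/6}\big\rfloor,\hspace{7mm}b\triangleq r^2,\hspace{7mm}
m\triangleq\lceil c^{-1/b}\rceil,\hspace{7mm}D\triangleq m^r,
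\end{equation}
and assume that $r>21K$. We will use the inequalities
\begin{equation}
\label{sizes}
c^{1/r}\le2^{-r^5},\hspace{8mm}2\le m\le2c^{-1/b},\hspace{8mm}m^{-b}\le c.
\end{equation}
Apply Lemma \ref{chain} with $\gamma=2^{-2b}$ and $\zeta=c$. Then
\begin{equation}
\label{delta}
\log_2(1/\delta)=2b+3+(4b+1)(2r+2)\le10\,r^3.
\end{equation}

For each layer $t\in\{1,\dots,b\}$ and each $x\in X$, the diagram has a site $(t,x)$, an {\em entry router} $a_{t,x}$ and a {\em loop router} $l_{t,x}$. There is one trap, and $a_{b+1,x}$ denotes this trap for every $x$. The moves are as follows.
\begin{enumerate}[(i)]
\item The target links to a router that moves to $a_{1,x}$ with $x$ uniform.
\item The router $a_{t,x}$ moves to $a_{t+1,x}$ with probability $1/m$, {\em skipping} the layer, and to the site $(t,x)$ otherwise.
\item The site $(t,x)$ links to $l_{t,x}$. This router moves back to $(t,x)$ with probability $1-1/D$, and to $a_{t+1,y}$ with probability $Q(x,y)/D$.
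\end{enumerate}
The budget is $k\triangleq2b|X|/(r+1)$. We realize the diagram with $\ell=Kk$ and $\tau=c^{19K/r}$. As $c$ is a constant, this takes polynomial time.

Consider the surfer started at $v$, with no zaps and no backlinks. The set $J$ of skipped layers contains each layer independently with probability $1/m$. Given $J$, let $t_1<\dots<t_j$ be the other layers. The surfer visits sites $(t_1,x_1),\dots,(t_j,x_j)$, where $x_1,\dots,x_j$ is a stationary chain with matrix $Q$. We call this list the {\em itinerary}. One round at a site takes three steps, so the expected time to reach the trap is at most $3+b(2+3D)\le4bD$.

Now add backlinks at a set $S$ of sites. The probability $p$ of leaving the loop of such a site undiverted satisfies $p=\frac12\big(\frac1D+(1-\frac1D)p\big)$, so $p=1/(D+1)$. Let $Z$ be the number of sites of the itinerary that lie in $S$. Without zaps, the surfer reaches the trap before $v$ with probability $\Exp[(D+1)^{-Z}]$. With zaps, it escapes in this event, and otherwise it escapes only by zapping on its way to $v$. Since backlinks only shorten the way,
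\begin{equation}
\label{sandwich}
\Exp\big[(D+1)^{-Z}\big]\,\le\,q(S)\,\le\,\Exp\big[(D+1)^{-Z}\big]+4bDc.
\end{equation}

\subsubsection{Instances with a Cyclic Labeling}
Assume (Y), and let $S$ consist of the sites $(t,x)$ with $\varphi(x)\in\{0,*\}$. Then $|S|=k$. Except with probability $b\zeta=bc$, all consecutive pairs of the itinerary satisfy the condition in (Y). In that case any $r$ consecutive sites include one from $S$: either one of them is labeled $*$, or their labels run through all of $\mathbb{Z}_r$. Hence $Z\ge j/r-1$, and $(D+1)^{-Z}\le Dm^{-j}$.

A given set of $b-j$ skipped layers has probability at most $m^{-(b-j)}$. Each of the $2^b$ sets $J$ therefore contributes at most $Dm^{-b}\le Dc$. By (\ref{sizes}) and (\ref{sandwich}),
\begin{equation}
q(S)\le bc+2^bDc+4bDc\le2^{b+2}Dc\le2^{b+r+2}\,c^{1-1/r}.
\end{equation}
Lemma \ref{realize} gives $R(S)\ge\alpha-\tau\ge1/4$, and we conclude that
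\begin{equation}
\label{yes}
\pi_k^*\ge2^{-b-r-4}\,c^{1/r}\ge c^{2/r}.
\end{equation}

\subsubsection{Instances without a Cyclic Labeling}
Assume (N), and let $S$ be any set of at most $Kk$ sites. We will show that the surfer can avoid $S$ by skipping only $O(Kr)$ of the $r^2$ layers.

Call layer $t$ {\em heavy} for a block if $(t,x)\in S$ for more than half of the points $x$ of the block. Since $|S|/|X|\le2Kr$, a block has at most $4Kr$ heavy layers on average, so at least half of the blocks have at most $8Kr$. By the pigeonhole principle, there is a family $\mathcal{B}$ of blocks, forming at least a $2^{-b-1}$ fraction of all blocks, that have the same set $J$ of heavy layers, with $|J|\le8Kr<b$.

Let $t_1<\dots<t_j$ be the layers outside $J$, and let $A_i\triangleq\{x:(t_i,x)\notin S\}$. Each $A_i$ has density at least $1/2$ in every block of $\mathcal{B}$. Working backwards from $B_j\triangleq A_j$, define
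\begin{equation}
C_i\triangleq\{x:Q(x,B_{i+1})<\delta\},\hspace{12mm}B_i\triangleq A_i\setminus C_i.
\end{equation}
Let $\mathcal{B}_i$ be the family of blocks of $\mathcal{B}$ in which $B_i$ has density at least $1/4$, so that $\mathcal{B}_j=\mathcal{B}$. By definition, $\Prob(x\in C_i,\,y\in B_{i+1})<\delta$. Property (N) then implies that the blocks of $\mathcal{B}_{i+1}$ in which $C_i$ has density at least $\gamma$ form less than a $\gamma$ fraction of all blocks. In the other blocks of $\mathcal{B}_{i+1}$, the density of $B_i$ is at least $1/2-\gamma\ge1/4$, so they belong to $\mathcal{B}_i$. Consequently, $\mathcal{B}_1$ contains at least a $2^{-b-1}-b\gamma\ge2^{-b-2}$ fraction of the blocks, and $|B_1|\ge2^{-b-4}|X|$.

The surfer skips exactly the layers in $J$ with probability at least $m^{-8Kr}2^{-b}$. Given this, it starts in $B_1$ with probability at least $2^{-b-4}$, and it moves from each point of $B_i$ into $B_{i+1}$ with probability at least $\delta$. If all of this happens, then $Z=0$. By (\ref{sizes}), (\ref{delta}) and (\ref{sandwich}),
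\begin{equation}
q(S)\ge2^{-3b-4}\,\delta^b\,c^{8K/r}\ge2\cdot2^{-11r^5}c^{8K/r}\ge2\,c^{19K/r}=2\tau.
\end{equation}
By Lemma \ref{realize}, every set of at most $Kk$ nodes, whether sites or not, leaves an escape probability of at least $\tau$. Since $R\le1$, this gives $\pi^*_{Kk}\le c/\tau$. Together with (\ref{yes}), we have obtained our main result.

\begin{theorem}
\label{main}
Assume {\em(UG)}. Fix $c$ and an integer $K\ge1$ such that $r=\lfloor(\log_2(1/c))^{1/6}\rfloor>21K$. For \textsc{Link Building}, it is NP-hard to distinguish
\[
\pi_k^*\ge c^{2/r}\hspace{10mm}\mbox{from}\hspace{10mm}\pi^*_{Kk}\le c^{1-19K/r}.
\]
Hence, unless P $=$ NP, no polynomial time algorithm has a ratio larger than $c^{1-21K/r}$, even if it may add $Kk$ backlinks.
\end{theorem}

Let $\rho(c)$ be the supremum of the ratios that polynomial time algorithms attain for a fixed $c$. Under (UG) and P $\neq$ NP, the algorithm of \cite{OVZ2012} and the case $K=1$ of Theorem \ref{main} give, as $c\to0$,
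\begin{equation}
(1-1/e)\,c\,\le\,\rho(c)\,\le\,c\cdot2^{O(\log^{5/6}(1/c))}.
\end{equation}
Thus $\rho(c)=c^{1-o(1)}$. In particular, no constant ratio is possible when the damping constant is part of the input.

\section{Link Building with Extra Links}
By Theorem \ref{main}, the ratio remains $c^{1-o(1)}$ when the budget is multiplied by $o(\log^{1/6}(1/c))$. We now show that a factor $O(\log(1/c))$ removes the loss. The method combines the linearization of a quotient due to Dinkelbach \cite{Dinkelbach1967} with the greedy analysis of Nemhauser, Wolsey and Fisher \cite{NWF1978}. For a guess $\theta$ of the optimum, let
\begin{equation}
f_\theta(S)\triangleq c\,R(S)-\theta\,q(S)=q(S)\big(\pi_S(v)-\theta\big).
\end{equation}
By Section \ref{problems}, this function is nondecreasing and submodular.

\begin{center}
\small
\begin{tabular}{|rl|}
\multicolumn{2}{c}{\textsc{The Threshold Greedy Algorithm}}\\[1mm]
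\hline
\multicolumn{2}{|l|}{\rule[4mm]{0pt}{0pt}{\em Input:} \ A digraph, a target $v$, a budget $k$, and $c$, $z$, $\eps\in(0,1)$.}\\
\hline\hline
\rule[4mm]{0pt}{0pt}1. & $\ell:=\lceil k\ln(2/(c\eps))\rceil$\\
2. & {\em For} $\theta=(1-\eps/2)^j$, $j=0,1,\dots$, {\em while} $\theta\ge(1-\eps/2)\,c\,z(v)$\\
3. & \hspace{5mm}$S_\theta:=\emptyset$\\
4. & \hspace{5mm}{\em Repeat} $\ell$ times: add a node $i\ne v$ maximizing $f_\theta(S_\theta\cup\{i\})$\\
\hline\hline
\multicolumn{2}{|l|}{\rule[4mm]{0pt}{0pt}{\em Output:} \ The set $S_\theta$ that gives $v$ the largest PageRank.}\\
\hline
\end{tabular}
\end{center}

\begin{theorem}
\label{greedy}
\textsc{Threshold Greedy} adds at most $\lceil k\ln(2/(c\eps))\rceil$ backlinks and achieves a PageRank of at least $(1-\eps)\,\pi_k^*$. Its running time is polynomial in $1/\eps$ and the input size, with $c$ and $z$ counted as input.
\end{theorem}

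\begin{proof}
There are $O(\eps^{-1}\log(2/(c\,z(v))))$ guesses, and each evaluation of $f_\theta$ requires one linear system. This gives the running time.

Since $c\,z(v)\le\pi_k^*\le1$, some guess satisfies $(1-\eps/2)\pi_k^*\le\theta\le\pi^*_k$. For this guess, an optimal set $S^*$ has $f_\theta(S^*)\ge0$. By monotonicity and submodularity, for every $S$ some node increases $f_\theta(S)$ by at least $(f_\theta(S^*)-f_\theta(S))/k\ge-f_\theta(S)/k$. Starting from $f_\theta(\emptyset)\ge-\theta$, we therefore reach
\begin{equation}
f_\theta(S_\theta)\ge-(1-1/k)^\ell\,\theta\ge-c\,\eps\,\theta/2.
\end{equation}
As $q(S_\theta)\ge c$, the resulting PageRank is at least $(1-\eps/2)\theta\ge(1-\eps)\pi_k^*$.
\end{proof}

\section{PageRank Optimization with Arbitrary Fragile Links}
A surfer needs only one backlink to reach the target. With arbitrary fragile links it may need many of them in succession. We will use this to show that, for every fixed $c$, almost nothing better than the trivial factor $n/c$ can be guaranteed.

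\begin{theorem}
\label{general}
Fix $c\in(0,1)$, $\eps\in(0,1/2)$ and $K\ge1$, and let $z$ be uniform. Under each of the insertion, deletion and exclusion constraints, the following tasks are NP-hard.
\begin{enumerate}[(I)]
\item Distinguish instances in which some admissible configuration has $\pi(v)\ge n^{-\eps}$ from those in which all of them have $\pi(v)\le n^{-1+\eps}$.
\item Distinguish instances in which some admissible configuration has $\pi(v)\le n^{-1+\eps}$ from those in which all of them have $\pi(v)\ge n^{-\eps}$.
\end{enumerate}
This remains true if, for insertion and deletion, the second alternative refers to the budget $Kk$, and if every node has a fixed outgoing link.
\end{theorem}

\begin{proof}
We build a {\em stage} in which the surfer tests a random edge of a label cover instance, and then multiply the gap by placing logarithmically many stages in series. Put $\eta\triangleq\eps/3$, choose an integer $D$ with $D^\eta\ge4\alpha^{-5}$, and let
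\begin{equation}
\Lambda\triangleq\lceil K/\eta\rceil,\hspace{10mm}\ell\triangleq6\Lambda D^2,\hspace{10mm}s\triangleq1/(3D\ell).
\end{equation}
Take an instance of (LC) for this $s$, with $|U|=|W|=N$, and put $M\triangleq6D^2|\Sigma_U|$.

\medskip
{\em One stage.} A stage has an entry node, a node for each $u\in U$, {\em label nodes} $(u,a,j)$ for $a\in\Sigma_U$ and $1\le j\le D$, and {\em switches} $(w,a')$ for $w\in W$ and $a'\in\Sigma_W$. It also has $D$ {\em accepting} nodes and $M+1$ {\em rejecting} nodes, the latter numbered $0,\dots,M$. The links are as follows.
\begin{enumerate}[(i)]
\item The entry has a fixed link to each $u$. Each $u$ has a fixed link to rejecting node $0$ and fragile links to all of its label nodes.
\item The node $(u,a,j)$ has a fixed link to $(w,\psi_e(a))$ for each edge $e=(u,w)$.
\item Each switch has a fixed link to rejecting node $0$ and links to all accepting nodes. For insertion and exclusion, the links to the accepting nodes are fragile. For deletion they are fixed, and the switch also has fragile links to the rejecting nodes $1,\dots,M$.
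\end{enumerate}
For exclusion, we list all pairs of fragile links that leave two different switches of the same $w$ in the same stage. A {\em change} is a present fragile link in the insertion case and an absent one in the deletion case. Put $B\triangleq2DN$ for insertion and $B\triangleq2MN$ for deletion. A configuration of a stage is {\em cheap} if it has at most $\Lambda B$ changes or, for exclusion, if it is admissible.

Let $p$ be the probability that a surfer who starts at the entry and never zaps arrives at an accepting node. We claim the following.
\begin{enumerate}[(a)]
\item In every configuration, $1-p\ge1/(D+1)$.
\item If the value is $1$, some configuration with at most $B$ changes (for exclusion, some admissible configuration) has $p=(D/(D+1))^2$.
\item If the value is at most $s$, every cheap configuration has $p\le1/D$.
\end{enumerate}

Claim (a) holds because each switch has at most $D$ accepting links and at least one rejecting link.

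For (b), let $\lambda$ satisfy all edges. Of the fragile links at $u$, keep only the $D$ links to the nodes $(u,\lambda(u),j)$. Let each switch $(w,\lambda(w))$ have exactly its $D$ accepting links and its fixed rejecting link. At the other switches, all fragile links are present in the deletion case and absent otherwise. This takes $2DN$ insertions, or at most $(D|\Sigma_U|+M)N\le2MN$ deletions, and violates no exclusion. The surfer avoids rejection with probability $D/(D+1)$ at $u$, and again at the switch.

For (c), call a switch {\em open} if one of its fragile links is present (insertion and exclusion), or if at least $M/2$ of them are absent (deletion). A switch that is not open accepts with probability at most $2D/M\le1/(3D)$. In all three cases, a cheap configuration has at most $2\Lambda DN$ open switches. Call $w$ {\em crowded} if more than $\ell$ of its switches are open. At most a $1/(3D)$ fraction of $W$ is crowded, so by biregularity the surfer meets a switch of a crowded vertex with probability at most $1/(3D)$.

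It remains to bound the probability $p'$ of meeting an open switch of an uncrowded vertex. Label each $u$ at random by the label that the surfer would choose there, and arbitrarily if it would be rejected. Independently, label each uncrowded $w$ by one of its open switches, chosen uniformly. Label the remaining vertices arbitrarily. The surfer chooses its edge at $u$ independently of its label, so this labeling satisfies at least a $p'/\ell$ fraction of the edges in expectation. Hence $p'\le\ell s=1/(3D)$. Adding the three bounds proves (c).

\medskip
{\em The graph.} Take $t$ stages, the target $v$, and a {\em sink} made of two nodes that link to each other. The target links to the sink. For (I), each accepting node links to the entry of the next stage, or to $v$ after the last stage, and each rejecting node links to the sink. For (II), these two roles are exchanged. Let $g$ be the number of nodes so far, and let $t\ge1$ be the least integer with
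\begin{equation}
D^{\eta t}\ge\max\{g,\ 2/(c\alpha)\}.
\end{equation}
Since $g=O(tN)$, we have $t=O(\log N)$. Add source nodes, each linking to the first entry, until there are $n=D^t$ nodes. All of these new links are fixed. The budget is $k\triangleq tB$, and the construction has polynomial size.

Let $P$ be the probability of getting from the first entry to $v$ when zaps are disabled. It is the product over the stages of $p$ in case (I), and of $1-p$ in case (II). Crossing a stage takes at most five steps, at least half of the nodes are sources, and $q=1$. Hence (\ref{formula}) gives
\begin{equation}
\label{product}
n^{-\eta}\alpha^{5t}P\,\le\,\tfrac{c}{2}\,\alpha^{5t+1}P\,\le\,\pi(v)\,\le\,P+n^{\eta-1}.
\end{equation}
The choice of $D$ and $t$ also gives $(\alpha^5/4)^t\ge n^{-\eta}$ and $2\le2^t\le n^\eta$. If a configuration has at most $Kk$ changes, at most $Kt/\Lambda\le\eta t$ of its stages are not cheap. Under exclusion, all stages are cheap.

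\medskip
{\em Part I.} If the value is $1$, then (b) gives an admissible configuration with $P\ge4^{-t}$, so $\pi(v)\ge n^{-2\eta}$ by (\ref{product}). If the value is at most $s$, then (c) gives $P\le D^{-(1-\eta)t}=n^{\eta-1}$, so $\pi(v)\le n^{2\eta-1}$.

\medskip
{\em Part II.} If the value is $1$, then (b) gives an admissible configuration with $P\le(2/D)^t\le n^{\eta-1}$, so $\pi(v)\le n^{2\eta-1}$. If the value is at most $s$, then $1-p\ge1/2$ in the cheap stages by (c), and $1-p\ge1/(2D)$ in the others by (a). Thus $P\ge2^{-t}n^{-\eta}$, and $\pi(v)\ge n^{-3\eta}$. Since $3\eta=\eps$, both parts follow.
\end{proof}

Theorem \ref{general} concerns the optimal value, so it also limits methods that compute only bounds. Suppose that a polynomial time method returns an interval which is guaranteed to contain $\pi(v)$ whenever at most $k$ fragile links fail. Unless P $=$ NP, each endpoint is off by a factor of at least $n^{1-\eps}$ on some instances, already for $c=0.15$. Without the budget, both endpoints can be computed exactly \cite{CJB2014}.

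\section{Conclusions}
Edge selection for PageRank has three levels of difficulty. Without constraints that couple different nodes, it is solvable in polynomial time \cite{CJB2014,Fercoq2013}. With a budget on {\em backlinks}, it has a constant ratio for each fixed $c$ \cite{OVZ2012}, but we showed that it has no PTAS and that, under the Unique Games Conjecture, the best ratio is $c^{1-o(1)}$. With a budget or exclusive pairs on {\em arbitrary} links, the best factor is $n^{1-o(1)}$ for every fixed $c$, both for maximization and for minimization.

The last two levels also respond differently to extra links. For backlinks, multiplying the budget by $O(\log(1/c))$ nearly recovers the optimum. For arbitrary links, no constant multiple helps.

Some quantitative questions remain open. Theorem \ref{main} is asymptotic and applies only to very small $c$. For the customary value $c=0.15$, the best ratio of Link Building lies between about $0.175$ and a constant close to one, and we have not determined it. We also do not know the exact order of $\rho(c)/c$, nor which exponent between $1/6$ and $1$ gives the power of $\log(1/c)$ by which the budget has to grow.

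\end{document}
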